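\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theoremmain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\title[Boundary slopes of the 3-adic eigencurve]{The boundary slopes of the 3-adic eigencurve from a Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{eigencurve, overconvergent modular forms, slopes}
\subjclass[2010]{11F85 (primary), 11F33 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of Roe's theorem \cite{roe} on the slopes of $3$-adic overconvergent modular forms near the boundary of weight space, by writing down the matrix of $U$ in integer weights and removing a Vandermonde factor from its principal minors.
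\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This paper gives a new proof of the main theorem of Roe \cite{roe}, which is the analogue for $p=3$ of a theorem of Buzzard and Kilford \cite{BK} for $p=2$.

The points of the Coleman--Mazur eigencurve \cite{CM} are the finite slope overconvergent eigenforms. We take $p=3$ and tame level $1$. A \emph{weight} is a continuous character $\kappa\colon\ZZ_3^\times\to\CC_3^\times$ with $\kappa(-1)=1$, and it is determined by the point $w_0=\kappa(4)-1$ of the open unit disc. We normalize $v_3(3)=1$ and $|3|=1/3$. The \emph{slopes} in weight $\kappa$ are the valuations $v_3(\lambda)$ of the nonzero eigenvalues $\lambda$ of $U$ on overconvergent modular forms of weight $\kappa$.

\begin{theoremmain}[Roe]\label{theorem-main}
Let $\kappa$ be a weight with $1/3<|w_0|<1$, and put $v=2v_3(w_0)$. Then the slopes in weight $\kappa$ are $0,v,2v,3v,\ldots$, and each has multiplicity one.
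\end{theoremmain}

The arXiv version of \cite{roe} writes the common difference as $v(w_0)$. When slopes are measured by $v_3$, this must be read as $2v_3(w_0)$, and that is also what the argument there yields. The proof of \cite[Prop.~7.4]{roe} finds that the $n$th coefficient of the characteristic power series has absolute value $|d|^{3n(n-1)/2}$, where $d^3=w_0^2$. This equals $|w_0|^{n(n-1)}$, although it is printed as $|w_0|^{n(n-1)/2}$.

Our proof makes no computation with forms of boundary weight. By a theorem of Coleman, the characteristic power series of $U$ has coefficients in $\ZZ_3\lb w\rb$, so it is determined by the integer weights $k$. In those weights the matrix entries of $U$ are explicit polynomials in $k$, and we estimate them with $k$ treated as an indeterminate. The Eisenstein family, whose study takes up much of \cite{roe}, does not appear in the argument.

In Section \ref{sec-prelim} we recall Coleman's theorem and three classical theta function identities. Section \ref{sec-matrix} computes the matrix of $U$ and shows that, once a factor is removed from each row, the $(i,j)$ entry is the value of a polynomial $F_j$ at $3i$. In Section \ref{sec-minors} we conclude that every principal minor has a Vandermonde factor, and that the upper left minor dominates the others of its size. Section \ref{sec-char} deduces Theorem \ref{theorem-main}, and also finds all the other weights at which its conclusion holds. Section \ref{sec-other} compares the proof with earlier work.

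\subsection*{Acknowledgements}
The use of powers of the theta series $\theta$, and of a parameter on $X_0(9)$ whose powers have simple images under $U$, comes from Roe \cite{roe}, who follows Buzzard and Kilford \cite{BK}. Our $z$ is Roe's $3y$, and the formula for $U(z^m)$ rederived in Lemma \ref{U-lemma} is part of \cite[Lemma~2.4]{roe}. The idea of reading boundary slopes from coefficients in $\ZZ_p\lb w\rb$ appears in a note of Buzzard \cite{buzzard-note}, who credits Calegari, and it is central to \cite{BP} and \cite{LWX}.

\section{Preliminaries}\label{sec-prelim}

We identify modular forms with their $q$-expansions. The operators $U$ and $V$ are given by $U(\sum r_nq^n)=\sum r_{3n}q^n$ and $V(g)(q)=g(q^3)$, and they satisfy $U(gV(h))=hU(g)$.

The following theorem is part of the construction of the eigencurve. See \cite[Thm.~B6.1 and Appendix~I]{coleman-banach}, \cite{coleman-coeffs} and \cite[\S4.3]{CM}, or the summary in \cite[\S1]{BP}.

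\begin{theorem}[Coleman]\label{coleman-thm}
There is a series $P(w,T)=\sum_{n\ge0}b_n(w)T^n$, with $b_n\in\ZZ_3\lb w\rb$ and $b_0=1$, such that for every weight $\kappa$ the characteristic power series $\det(1-TU)$ on overconvergent forms of weight $\kappa$ is $P(w_0,T)$.
\end{theorem}

An even integer weight $k$ is the character $x\mapsto x^k$, for which $w_0=4^k-1$.

The three cubic theta functions are
\[
\theta=\sum_{a,b\in\ZZ}q^{a^2+ab+b^2},\qquad
\varphi=\prod_{n\ge1}\frac{(1-q^n)^3}{1-q^{3n}},\qquad
\psi=3q^{1/3}\prod_{n\ge1}\frac{(1-q^{3n})^3}{1-q^n}.
\]
Here $\theta$ is a modular form of weight $1$ on $\Gamma_1(3)$. We use the identities
\begin{equation}\label{cubic}
\theta=V(\theta)+2V(\psi),\qquad \varphi=V(\theta)-V(\psi),\qquad \theta^3=\varphi^3+\psi^3
\end{equation}
from \cite[\S2]{BBG}, where the functions are called $a,b,c$. (Each is an equality of forms of weight at most $3$ on $\Gamma_0(9)$ with the same quadratic character, so it can also be checked by comparing coefficients up to $q^3$.) Define
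\[
f=\frac{\psi^3}{27\varphi^3}=q\prod_{3\nmid n}(1-q^n)^{-12},\qquad
s=\frac{\psi^3}{9\theta^3},\qquad t=\frac{V(\psi)}{\theta}.
\]
By \eqref{cubic} we have $\theta^3=(1+27f)\varphi^3$ and $9s=1-(\varphi/\theta)^3=1-(1-3t)^3$. Hence
\begin{equation}\label{s-eq}
s=\frac{3f}{1+27f}=t-3t^2+3t^3.
\end{equation}

The function $f$ is the standard coordinate on $X_0(3)$, and for $0\le r<3/4$ the $r$-overconvergent locus is the disc $|f|\le3^{6r}$ \cite[Thm.~1]{loeffler}. Choose any $\rho\in\CC_3$ with $0<v_3(\rho)<1$, and consider the disc $|f|\le|\rho/3|$. On it $|27f|<1$, so $\theta$ has no zero there, and $s/\rho$ identifies it with the closed unit disc. For even $k\ge2$, the forms
\begin{equation}\label{basis}
\theta^k(s/\rho)^j,\qquad j=0,1,2,\ldots,
\end{equation}
are therefore a Banach basis for the weight $k$ forms that overconverge to this disc.

\section{The matrix of $U$ in integer weights}\label{sec-matrix}

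\begin{lemma}\label{U-lemma}
For integers $k,l\ge0$ we have
\[
U(\theta^kt^l)=\theta^k\sum_{i\ge l/3}9^i\,2^{3i-l}\binom{k-l}{3i-l}s^i .
\]
\end{lemma}
\begin{proof}
Put $z=V(\psi)/V(\theta)$. Since $z\in q\ZZ\lb q^3\rb$, we have $U(z^m)=0$ for $3\nmid m$. Since $z^3=V(9s)$, we have $U(z^{3i})=9^is^i$. By \eqref{cubic}, $\theta=(1+2z)V(\theta)$ and $t=z/(1+2z)$. Thus
\[
U(\theta^kt^l)=\theta^k\,U\bigl(z^l(1+2z)^{k-l}\bigr),
\]
and the binomial theorem gives the result.
\end{proof}

Use \eqref{s-eq} to write $s^j=\sum_{l=j}^{3j}c_{j,l}t^l$. The $c_{j,l}$ are integers, $c_{j,j}=1$, and $3\mid c_{j,l}$ for $l>j$. Lemma \ref{U-lemma} gives $U(\theta^ks^j)=\theta^k\sum_{i\ge0}m_{i,j}(k)s^i$, where
\begin{equation}\label{m-def}
m_{i,j}(k)=9^i\sum_{l=j}^{\min(3i,3j)}c_{j,l}\,2^{3i-l}\binom{k-l}{3i-l}
\end{equation}
is a polynomial in $k$ with rational coefficients. For a finite set $I$ of nonnegative integers, let $\mu_I=\det(m_{i,j})_{i,j\in I}\in\QQ[k]$ be the corresponding principal minor.

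\begin{corollary}\label{fredholm-cor}
For even integers $k\ge2$ we have $b_n(4^k-1)=(-1)^n\sum_{|I|=n}\mu_I(k)$.
\end{corollary}
\begin{proof}
By \eqref{m-def}, $m_{i,j}(k)$ lies in $9^i\ZZ$ and vanishes if $j>3i$. So $\rho^{i-j}m_{i,j}(k)$ has valuation at least $2i(1-v_3(\rho))$, which tends to infinity with $i$, uniformly in $j$. These numbers are the matrix entries of $U$ in the basis \eqref{basis}. The coefficient of $T^n$ in $\det(1-TU)$ is therefore $(-1)^n$ times the sum of their $n\times n$ principal minors \cite[\S5]{serre}. The powers of $\rho$ cancel in each such minor.
\end{proof}

Now regard $k$ as an indeterminate. Extend $v_3$ to $\QQ_3(k)$ as the Gauss valuation, so that the valuation of a polynomial is the least valuation of its coefficients. Let $R\subset\QQ_3(k)$ be the valuation ring. Write $(X)_l=X(X-1)\cdots(X-l+1)$, with $(X)_0=1$. The advantage of $R$ is that every $(k)_l$, being monic with integer coefficients, is a unit. Hence the polynomials
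\[
F_j(X)=\sum_{l=j}^{3j}c_{j,l}\frac{(X)_l}{2^l(k)_l}
\]
lie in $R[X]$, and
\begin{equation}\label{F-cong}
F_j(X)\equiv\frac{(X)_j}{2^j(k)_j}\pmod{3R[X]}.
\end{equation}

\begin{lemma}\label{row-lemma}
For all $i,j\ge0$ we have $\displaystyle m_{i,j}=\frac{72^i\,(k)_{3i}}{(3i)!}\,F_j(3i)$.
\end{lemma}
\begin{proof}
For $l\le 3i$, substitute $\binom{k-l}{3i-l}=\frac{(k)_{3i}}{(3i)!}\cdot\frac{(3i)_l}{(k)_l}$ in \eqref{m-def}. The terms of $F_j(3i)$ with $l>3i$ vanish, since then $(3i)_l=0$.
\end{proof}

\section{The principal minors}\label{sec-minors}

Fix $n\ge1$, put $N=n(n-1)$, and define
\[
Q_n(k)=\prod_{i=0}^{n-1}\frac{(k)_{3i}}{(k)_i}=\prod_{i=0}^{n-1}(k-i)_{2i}.
\]
This is a monic polynomial of degree $N$ with integer roots.

For a set $I$ of $n$ nonnegative integers, put $e(I)=\sum_{i\in I}i-N/2$. Then $e(I)\ge0$, with equality only for $I_0=\{0,1,\ldots,n-1\}$. Since $(X)_b$ is monic of degree $b$, the Vandermonde determinant of $I$ is
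\begin{equation}\label{vandermonde}
\Delta(I)=\prod_{\substack{i,i'\in I\\ i<i'}}(i'-i)=\det\bigl((i)_b\bigr)_{i\in I,\ 0\le b<n}.
\end{equation}

\begin{proposition}\label{minor-prop}
Let $I$ be a set of $n$ nonnegative integers.
\begin{enumerate}
\item We have $v_3(\mu_I)\ge N+e(I)/2$.
\item For $I=I_0$ we have $\mu_I\equiv\pm3^NQ_n\pmod{3^{N+1}R}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For any $G_1,\ldots,G_n\in R[X]$, the polynomial $\det(G_b(X_a))$ is alternating, so it is divisible by $\prod_{a<b}(X_b-X_a)$ in $R[X_1,\ldots,X_n]$. Therefore
\[
D_I=\frac{\det\bigl(F_j(3i)\bigr)_{i,j\in I}}{\Delta(3I)}
\]
lies in $R$. By multilinearity, its class modulo $3$ depends only on the $F_j$ modulo $3$.

We have $\Delta(3I)=3^{N/2}\Delta(I)$. Also $(3i)!$ is $3^ii!$ times an integer prime to $3$, so $72^i/(3i)!$ is $3^i/i!$ times a $3$-adic unit. Removing the factor of Lemma \ref{row-lemma} from each row thus gives
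\begin{equation}\label{minor-eq}
\mu_I=u_I\cdot3^{N+e(I)}\cdot\frac{\Delta(I)}{\prod_{i\in I}i!}\cdot D_I\prod_{i\in I}(k)_{3i},\qquad u_I\in\ZZ_3^\times.
\end{equation}
By \eqref{vandermonde},
\begin{equation}\label{factorial-det}
\frac{\Delta(I)}{\prod_{i\in I}i!}=\det\left(\frac1{(i-b)!}\right)_{i\in I,\ 0\le b<n},
\end{equation}
where the entries with $b>i$ are zero. Each nonzero term in the expansion of this determinant has the form $\pm1/(d_1!\cdots d_n!)$ with $d_1+\cdots+d_n=e(I)$. Since $v_3(d!)\le d/2$, the determinant has valuation at least $-e(I)/2$. With \eqref{minor-eq}, this proves the first part.

For $I=I_0$, the matrix in \eqref{factorial-det} is triangular with ones on the diagonal. By \eqref{F-cong}, and \eqref{vandermonde} applied to $3I_0$, we have
\[
D_{I_0}\equiv\prod_{j=0}^{n-1}\frac1{2^j(k)_j}\pmod{3R}.
\]
Every element of $\ZZ_3^\times$ is $\pm1$ modulo $3$, so \eqref{minor-eq} gives the second part.
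\end{proof}

\section{The characteristic power series of $U$}\label{sec-char}

Let $\ZZ_3\langle x\rangle$ denote the ring of power series over $\ZZ_3$ whose coefficients tend to zero. We keep the notation $N=n(n-1)$.

\begin{proposition}\label{cong-prop}
In $\ZZ_3\langle x\rangle$ we have $b_n(3x)\equiv\pm3^NQ_n(x)\pmod{3^{N+1}}$.
\end{proposition}
\begin{proof}
Only finitely many sets $I$ of size $n$ have a given value of $e(I)$. By Proposition \ref{minor-prop}, the sum $B=(-1)^n\sum_{|I|=n}\mu_I$ therefore converges in $\ZZ_3\langle k\rangle$. The terms with $I\ne I_0$ have valuation greater than $N$, so
\[
B\equiv\pm3^NQ_n\pmod{3^{N+1}}.
\]

Since $v_3(m!)\le(m-1)/2$ for $m\ge1$, the series
\[
\xi(k)=\frac{4^k-1}{3}=\sum_{m\ge1}3^{m-1}\binom km
\]
converges in $\ZZ_3\langle k\rangle$ and is congruent to $k$ modulo $3$. By Corollary \ref{fredholm-cor}, the elements $b_n(3\xi(k))$ and $B(k)$ of $\ZZ_3\langle k\rangle$ agree at all positive even integers. A nonzero element of this ring has finitely many zeros in $\ZZ_3$, so they are equal.

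In particular $b_n\ne0$, and we can write $b_n(3x)=3^aA(x)$ with $A\in\ZZ_3\langle x\rangle$ nonzero modulo $3$. Then $3^{-a}B(k)=A(\xi(k))\equiv A(k)\pmod 3$. Hence $a=N$ and $A\equiv\pm Q_n\pmod3$.
\end{proof}

The main theorem follows by comparing coefficients.

\setcounter{theoremmain}{0}
\begin{theoremmain}[Roe]
Let $\kappa$ be a weight with $1/3<|w_0|<1$, and put $v=2v_3(w_0)$. Then the slopes in weight $\kappa$ are $0,v,2v,3v,\ldots$, and each has multiplicity one.
\end{theoremmain}
\begin{proof}
Write $b_n(w)=\sum_m\beta_mw^m$ with $\beta_m\in\ZZ_3$. As $Q_n$ is monic of degree $N$, Proposition \ref{cong-prop} shows that $\beta_N$ is a unit and that $3^{N-m}$ divides $\beta_m$ for $m<N$. Thus $|\beta_mw_0^m|<|w_0|^N$ for all $m\ne N$: for $m<N$ because $|3|<|w_0|$, and for $m>N$ because $|w_0|<1$. It follows that
\begin{equation}\label{abs-eq}
|b_n(w_0)|=|w_0|^{n(n-1)}.
\end{equation}
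The Newton polygon of $P(w_0,T)$ therefore has a vertex above every integer $n\ge0$, and its slope between $n$ and $n+1$ is $2n\,v_3(w_0)=nv$.
\end{proof}

The description of the eigencurve as a union of annuli follows in the usual way. By \eqref{abs-eq}, on the annulus $1/3<|w|<1$ the coefficient of $X^m$ in $w^{n(n+1)}P(w,w^{-2n}X)$ has absolute value $|w|^{(m-n)(m-n-1)}$. This is $1$ for $m=n,n+1$ and smaller otherwise. Hensel's lemma gives a unique unit root $X(w)$ over each closed subannulus, and these roots glue. So the zero locus of $P$ over the annulus is a disjoint union of graphs, one for each $n\ge0$. Each carries a family of eigenspaces of rank one, on which the Hecke operators act by scalars. The eigencurve over the annulus is thus the same disjoint union.

The congruence also shows exactly how far the theorem extends.

\begin{corollary}\label{sharp-cor}
Suppose that $0<|w_0|\le1/3$. The conclusion of Theorem \ref{theorem-main} holds if and only if the residue class of $w_0/3$ does not lie in $\FF_3$.
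\end{corollary}
\begin{proof}
Put $x=w_0/3$. If its residue class is not in $\FF_3$, then $x$ and all the $Q_n(x)$ are units, so Proposition \ref{cong-prop} gives \eqref{abs-eq}. Conversely, the conclusion of the theorem requires $v_3(b_2(w_0))=2v_3(w_0)$, and $Q_2(x)=(x-1)(x-2)$. If $x$ reduces to $\pm1$, then $v_3(b_2(w_0))>2=2v_3(w_0)$. If $x$ reduces to $0$, then $v_3(b_2(w_0))=2<2v_3(w_0)$.
\end{proof}

\section{Other Work}\label{sec-other}

Roe \cite{roe}, like Buzzard and Kilford \cite{BK}, computes with the matrix of $U$ in a boundary weight. This requires an explicit overconvergence bound for the quotient $E_\kappa/V(E_\kappa)$ of Eisenstein series, the reduction of that quotient (found from an equation on $X_0(27)$), and a generating function argument for a determinant in characteristic $3$. Lemma \ref{row-lemma} and Proposition \ref{minor-prop} replace all three steps. We do not reprove the overconvergence bound, which has its own interest; see \cite{AKW} for larger primes.

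Liu, Wan and Xiao \cite{LWX} study boundary slopes for definite quaternion algebras and all $p$, and Diao and Yao \cite{DY} carry their method to the Coleman--Mazur eigencurve by means of partial modular symbols. That method bounds the coefficients of the characteristic power series by powers of the ideal $(p,w)$. It then uses classicality and Atkin--Lehner theory to show that the bound is attained at certain indices. Our passage from the $\beta_m$ to the slopes is the same as theirs. Here, however, both the bound and its sharpness come from the single formula \eqref{minor-eq}, and we need no classicality theorem and no comparison with another space of automorphic forms.

Smithline \cite{smithline} and Loeffler \cite{loeffler} study explicit matrices for $U$ at $p=3$ in fixed integer weights, and Smithline's argument also singles out the upper left minor. Liu, Truong, Xiao and Zhao \cite{LTXZ} estimate minors of $U$ over the disc $|w|\le1/p$ in their work on the ghost conjecture for larger primes. Finally, removing row factors to expose a Vandermonde determinant is a standard way to evaluate binomial determinants; see \cite[\S2]{krattenthaler}.

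\end{document}
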